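\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sG}{{}_{s}\Gamma}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\StPic}{StPic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\hgt}{ht}

\title[Derived Picard groups of RFS algebras]{The derived Picard groups of \\ representation-finite self-injective algebras}
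\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The derived Picard group of a representation-finite self-injective algebra over an algebraically closed field has been computed for Nakayama algebras and for symmetric algebras of tree class $D$. We treat all types by one method. Modulo the outer automorphisms that fix the simple modules, the group is an explicit extension of the automorphism group of the stable AR-quiver by the braid group of a complex reflection group. For a standard algebra, the derived Picard group is the semidirect product of these outer automorphisms and this extension. As a consequence, we describe all standard derived equivalences that lift a given stable equivalence between standard algebras.
\end{abstract}

\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{\textit{Mathematics Subject Classification (2020)}: 16E35, 16G10, 18G80, 20F36.}
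\footnotetext{\textit{Keywords}: derived Picard group, RFS algebra, braid group, complex reflection group, tilting complex.}

\section{Introduction}

We work over an algebraically closed field $k$. Algebras are finite-dimensional, basic and connected, and functors are $k$-linear. As in \cite{LL}, \emph{RFS algebra} stands for representation-finite self-injective algebra. We always assume that the Loewy length is at least $3$. The RFS algebras of Loewy length $2$ are Nakayama algebras and are covered by \cite{VZ}.

By Riedtmann \cite{Rie1}, the stable AR-quiver $\sG_A$ of an RFS algebra $A$ is $\Z Q/\langle g\rangle$, where $Q\ne A_1$ is a Dynkin graph of type $A$, $D$ or $E$. Here $g=\zeta\tau^{-r}$ with $r\geq1$, and $\zeta\in\Aut(\Z Q)$ has finite order $t$. Let $h$ be the Coxeter number of $Q$. The \emph{frequency} of $A$ is $f=r/(h-1)$, and the \emph{type} of $A$ is $(Q,f,t)$. The algebra is \emph{standard} if its category of indecomposable modules is the mesh category of its AR-quiver.

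\begin{Thm}[\cite{As2}]\label{classification}
Two RFS algebras are derived equivalent if and only if they have the same type and are both standard or both nonstandard. With $s\geq1$ an integer, the types that occur are:
\begin{enumerate}
\item $(Q,s,1)$, $(A_{2p+1},s,2)$, $(D_n,s,2)$, $(E_6,s,2)$ and $(D_4,s,3)$;
\item $(A_n,s/n,1)$, and $(D_{3m},s/3,1)$ with $m\geq2$ and $3\nmid s$.
\end{enumerate}
Nonstandard algebras exist only in characteristic $2$ and have type $(D_{3m},1/3,1)$.
\end{Thm}

\begin{Def}
The \emph{derived Picard group} $\DPic(A)$ is the group of isomorphism classes of two-sided tilting complexes over $A$, that is, of standard derived auto-equivalences \cite{Ric1,RZ}. We write $\Pic_0(A)$ for the subgroup of elements that fix every indecomposable projective module up to isomorphism. It is the group of outer automorphisms of $A$ that fix the simple modules. We write $\StPic(A)$ for the group of isomorphism classes of stable auto-equivalences.
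\end{Def}

Every stable equivalence between RFS algebras lifts to a standard derived equivalence. This is the combined work of Asashiba \cite{As3}, Dugas \cite{Du}, and Li and Liu \cite{LL}. Thus $\DPic(A)\to\StPic(A)$ is surjective, and its target is known. These results do not describe the group that is being mapped.

\medskip
\textit{The derived Picard group problem}: Determine $\DPic(A)$ for every RFS algebra $A$.

\medskip
The problem goes back to Rouquier and Zimmermann \cite{RZ}, who constructed braid group actions for Brauer tree algebras and settled the case of two simple modules. After work of Zvonareva on Brauer stars \cite{Zv}, Volkov and Zvonareva \cite{VZ} solved it for self-injective Nakayama algebras. Nordskova \cite{No} solved it for symmetric algebras of tree class $D$, using the faithfulness theorem of \cite{NV} and a combinatorial model of mutation in that type. To our knowledge the group was not known for tree class $E$, or for any non-symmetric RFS algebra outside the derived classes of Nakayama algebras.

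To state the answer, let $\Br=\Br(Q)$ be the Artin braid group of $Q$, with generators $\sigma_i$ and Garside element $\Delta$. The group $\Aut(\Z Q)$ permutes the $\tau$-orbits, which are the vertices of $Q$, and so it acts on $\Br$. From now on write $f=s/e$ in lowest terms. By Theorem \ref{classification}, $e$ divides $h-1$, and $e=1$ or $t=1$. The element $\Delta^2$ has an $e$-th root $\beta\in \Br$, which is unique up to conjugacy (see Theorem \ref{Bessis}). Put
$$\gamma=\beta^{s}g\in\Br\rtimes\Aut(\Z Q),\qquad \cG(Q,f,t)=C(\gamma)/\langle\gamma\rangle,$$
where $C(\gamma)$ is the centralizer of $\gamma$ in $\Br\rtimes\Aut(\Z Q)$.

\begin{Thm}\label{main}
Let $A$ be an RFS algebra of type $(Q,f,t)$, and put $\cG=\cG(Q,f,t)$.
\begin{enumerate}
\item The subgroup $\Pic_0(A)$ is normal, and $\DPic(A)/\Pic_0(A)\cong\cG$.
\item If $A$ is standard, then $\DPic(A)\cong\Pic_0(A)\rtimes\cG$. If $f$ is an integer, then $\DPic(A)\cong k^\times\times\cG$.
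\item There is an exact sequence
$$1\longrightarrow B(W)\longrightarrow\cG\longrightarrow\Aut(\sG_A)\longrightarrow1,$$
where $B(W)$ is the braid group of the following complex reflection group $W$.
\end{enumerate}
$$
\begin{array}{l|l}
\text{type} & W\\ \hline
(Q,s,1) & \text{the Weyl group of }Q\\
(A_{2p+1},s,2) & \text{the Weyl group of }B_{p+1}\\
(D_n,s,2) & \text{the Weyl group of }B_{n-1}\\
(E_6,s,2) & \text{the Weyl group of }F_4\\
(D_4,s,3) & \text{the Weyl group of }G_2\\
(A_n,s/e,1),\ e>1 & G(e,1,n/e)\\
(D_{3m},s/3,1) & G(6,2,m)
\end{array}
$$
\end{Thm}

For example, an algebra of type $(E_8,s,1)$ has derived Picard group
$$k^\times\times\bigl(\Br(E_8)\times\langle\tau\rangle\bigr)/\langle\Delta^{2s}\tau^{-29s}\rangle .$$
The standard derived equivalences that lift a given stable equivalence form a coset of the kernel $K$ of $\DPic(A)\to\StPic(A)$.

\begin{Cor}\label{lifts}
If $A$ is a standard RFS algebra, then $K=(K\cap\Pic_0(A))\rtimes B(W)$.
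\end{Cor}

\begin{Rem}
(1) Our plan is the one that \cite{As3} and \cite{LL} follow for stable Picard groups. First multiply an auto-equivalence by known ones until it fixes the objects. Then normalize it on arrows, starting from a section and moving through the meshes. We carry this out in the derived category of a covering of $A$. There the normalization is simple (Lemma \ref{knitting}), and it is used both to compute the group and to split it. The first step is harder than in the stable category and produces the braid group.

(2) Several tools are borrowed. The comparison of t-structures with divisibility of braids in Section 3 adapts arguments for $2$-Calabi--Yau categories and preprojective algebras \cite{AM,BT,HW,MY}. Faithfulness of the braid action, which we reprove along the way, is known \cite{BT,NV,ST}. The use of rigid complexes and tori of automorphisms comes from \cite{HS,Ro}. Graded equivalences of orbit categories are studied in \cite{As1,VZ2}. Comparing tilting complexes by lifting them is an idea of \cite{Ei,Ric2}.

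(3) For nonstandard algebras we do not decide whether the extension in Theorem \ref{main}(1) splits.
\end{Rem}

The paper has the following plan. Section 2 recalls the coverings of standard RFS algebras and treats the automorphisms that fix their objects. Section 3 computes the derived Picard group of one covering for each $Q$ (Proposition \ref{cover}). Section 4 descends to the algebras and proves Theorem \ref{main} and Corollary \ref{lifts}. Appendix A reduces the nonstandard case to the standard one.

\section{The representative coverings of standard RFS algebras}

Fix a \emph{height function} $\hgt$ on $\Z Q$, that is, an integer-valued function on the vertices that increases by $1$ along each arrow. Every $\pi\in\Aut(\Z Q)$ adds a constant $|\pi|$ to all heights. For instance, $|\tau|=-2$.

Modules over a category $R$ are contravariant functors, and $P_v=R(-,v)$. Let $A$ be a standard RFS algebra. We use the following facts from \cite{BLR,HuW,Rie1}; see also \cite[Section 3]{Sk}.
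\begin{itemize}
\item The AR-quiver of $A$ is $\widetilde\Gamma/\langle g\rangle$, where $\widetilde\Gamma$ is obtained from $\Z Q$ by inserting a projective vertex into certain meshes. The height function extends to $\widetilde\Gamma$.
\item Let $R$ be the full subcategory of the mesh category $k(\widetilde\Gamma)$ on the projective vertices. It is connected, locally bounded and self-injective. The automorphism $g$ induces an automorphism $\varphi$ of $R$, and $A$ is the orbit algebra $R/\langle\varphi\rangle$.
\item We have $\mathrm{ind}\,R\simeq k(\widetilde\Gamma)$ and $\underline{\mathrm{ind}}\,R\simeq k(\Z Q)$, compatibly with $\varphi$ and $g$. The Nakayama functor $\nu$ acts on $\widetilde\Gamma$ as $\tau^{-(h-1)}$.
\item The categories $R$ that arise are exactly the repetitive categories of tilted algebras of type $Q$.
\end{itemize}

Let $\DPic(R)$ be the group of isomorphism classes of invertible complexes of $R$-bimodules. A \emph{tilting subcategory} of $K^b(\proj R)$ is a full subcategory that generates it as a thick subcategory and has no extensions of nonzero degree between its objects. By \cite[9.2]{Ke}, an isomorphism from a category $R'$ onto a tilting subcategory is induced by a standard derived equivalence. The functor $\nu$ is a Serre functor of $K^b(\proj R)$. Hence standard equivalences commute with $\nu$ on objects. Since $\nu$ has finitely many orbits on the objects of $R$, they preserve $D^b(\mathrm{mod}\,R)$. So they act on the stable category $D^b(\mathrm{mod}\,R)/K^b(\proj R)$.

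The next lemma is a form of simple connectedness (compare \cite{BG}). Its proof is the graded counterpart of the construction from a section in \cite[Section 3 and Appendix A]{LL}.

\begin{Lem}\label{knitting}
\begin{enumerate}
\item An auto-equivalence of $k(\Z Q)$ that fixes all objects is isomorphic to the identity. The automorphisms of the identity functor are the nonzero scalars.
\item If an automorphism $\theta$ of $R$ fixes all objects, then there are $\lambda_v\in k^\times$ with $\theta(x)=\lambda_v\lambda_u^{-1}x$ for all $x\in R(u,v)$.
\item An element of $\DPic(R)$ that fixes every $P_v$ up to isomorphism is trivial. In particular, $\nu$ is central in $\DPic(R)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) All paths between two given vertices have the same length. So the functor multiplies each arrow $a$ by a scalar $c_a\ne0$. For an arrow $a:y\to x$, let $a':\tau x\to y$ be the corresponding arrow. The only relation between the paths $aa'$ ending at $x$ is the mesh relation. Hence $c_ac_{a'}$ depends only on $x$.

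A section of $\Z Q$ is a tree. So we can choose scalars $\lambda_y$ on it such that $c_a=\lambda_{y'}\lambda_y^{-1}$ for each of its arrows $a:y\to y'$. If $\tau x$ is a source of the section, put $\lambda_x=c_ac_{a'}\lambda_{\tau x}$. Then the same formula holds for all arrows ending at $x$. Continuing in this way, and dually to the left, we obtain an isomorphism with the identity. The second assertion holds because $k(\Z Q)$ is connected and its endomorphism rings are $k$.

(2) As $\widetilde\Gamma$ has no oriented cycles, indecomposable $R$-modules are determined by their dimension vectors. So $\theta$ induces an auto-equivalence of $k(\widetilde\Gamma)$ that fixes all objects. Choose the $\lambda_x$ on $\Z Q$ as in (1). A projective vertex lies in exactly one mesh, and this mesh has another middle term. Therefore $\lambda$ extends to the projective vertices. Now restrict to $R$.

(3) Such an element is a bimodule concentrated in degree $0$, and it is given by an automorphism of $R$ that fixes all objects. Apply (2).
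\end{proof}

Let $C$ be the repetitive category of the path algebra of $Q$ with a bipartite orientation. Its ordinary quiver is a copy of $\Z Q$. The space $C(u,v)$ is one-dimensional if $v=u$, if there is an arrow $u\to v$, or if $v=\tau^{-1}u$. It is zero otherwise. All paths of length two from $u$ to $\tau^{-1}u$ are equal and nonzero. Thus $C$ is the covering of the zigzag algebra of $Q$. The group $\Aut(\Z Q)$ acts on $C$ by permuting arrows, and $\nu P_v=P_{\tau^{-1}v}$.

Derived equivalent algebras have derived equivalent repetitive categories \cite{As1}. So for every $R$ as above there is a standard derived equivalence with $C$. It gives an isomorphism
\begin{equation}\label{transport}
\DPic(R)\cong\DPic(C)
\end{equation}
that preserves $\nu$ and is compatible with the actions on stable AR-quivers.

\section{A technical result on derived auto-equivalences \\ of the covering}

Put $\cK=K^b(\proj C)$ and $S_v=P_v[-\hgt v]$. Then $\Hom(S_u,S_v[j])$ equals $C(u,v)$ if $j=\hgt v-\hgt u$, and it is zero otherwise. In particular it vanishes for $j<0$, and it is $k^{\delta_{uv}}$ for $j=0$. The $S_v$ generate $\cK$. By \cite[Section 3]{RR}, their extension closure $\cH$ is the heart of a bounded t-structure. It is a length category whose simple objects are the $S_v$. We write $\cU=\cK^{\geq0}$.

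For $\pi\in\Aut(\Z Q)$, let $\widetilde\pi\in\DPic(C)$ be the automorphism of $C$ given by $\pi$, followed by the shift $[-|\pi|]$. Then $\widetilde\pi S_v=S_{\pi v}$. The element $\widetilde\tau=\nu^{-1}[2]$ is central.

For a vertex $i$ of $Q$, let $V_i\subseteq\Z Q$ be the corresponding $\tau$-orbit. Consider the twist functor
$$T_i(X)=\mathrm{cone}\Bigl(\bigoplus_{v\in V_i}\Hom^\bullet(P_v,X)\otimes P_v\longrightarrow X\Bigr).$$
The $T_i$ are standard auto-equivalences and satisfy the braid relations \cite{HK,RZ,ST}. We let $\Br$ act on $\cK$ by $\sigma_i\mapsto T_i$. Clearly $\widetilde\pi T_i\widetilde\pi^{-1}=T_{\pi(i)}$. The definition gives the following values, for $u\in V_j$.
\begin{itemize}
\item If $j=i$, then $T_iS_u=S_{\tau u}[-1]$.
\item If $j$ is adjacent to $i$, there is a nonsplit exact sequence $0\to S_u\to T_iS_u\to S_v\to0$ in $\cH$, where $v\to u$ is the arrow with $v\in V_i$.
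\item Otherwise $T_iS_u=S_u$.
\end{itemize}

For $F,F'\in\DPic(C)$, write $F\preceq F'$ if $F'\cU\subseteq F\cU$. This preorder is invariant under left multiplication. Let $\Delta_{ij}$ be $\sigma_i\sigma_j\sigma_i$ if $i$ and $j$ are adjacent, and $\sigma_i\sigma_j$ if they are distinct and not adjacent.

\begin{Lem}\label{order}
We have $T_i\cU\subsetneq\cU$. Moreover, let $F\in\DPic(C)$ satisfy $1\preceq F$.
\begin{enumerate}
\item If $F'\preceq F$ and $v\in V_i$, then $F'T_i\preceq F$ if and only if $\Hom(F'S_v,F\cU)=0$.
\item If $T_i\preceq F$ and $T_j\preceq F$ with $i\neq j$, then $\Delta_{ij}\preceq F$.
\item If $F\cU\ne\cU$, then $T_i\preceq F$ for some $i$.
\end{enumerate}
\end{Lem}

\begin{proof}
The category $\mathcal S_i=\add\{S_v\mid v\in V_i\}$ is a torsion class in $\cH$. The corresponding tilted heart is the extension closure of $\mathcal S_i^\perp\cap\cH$ and $\mathcal S_i[-1]$. By the values above, it contains $T_i\cH$. Both are hearts of bounded t-structures, so they are equal. Hence
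$$T_i\cU=\{X\in\cU\mid\Hom(\mathcal S_i,X)=0\}\subsetneq\cU .$$
This proves (1), because $F\cU$ is stable under the central element $\widetilde\tau$.

(2) By (1), $\Hom(\mathcal S_i,F\cU)=0=\Hom(\mathcal S_j,F\cU)$. For $u\in V_j$, the object $T_iS_u$ is filtered by objects of $\mathcal S_i$ and $\mathcal S_j$. So $T_iT_j\preceq F$.

Suppose that $i$ and $j$ are adjacent. Take an arrow $u\to v$ with $u\in V_j$ and $v\in V_i$. Applying $T_i$ to the nonsplit triangle $S_v\to T_jS_v\to S_u\to S_v[1]$ gives a triangle
$$T_iT_jS_v\longrightarrow T_iS_u\longrightarrow S_{\tau v}\longrightarrow T_iT_jS_v[1]$$
whose middle map is nonzero. This map is an epimorphism in $\cH$ with kernel $S_u$. Thus $T_iT_jS_v\cong S_u$, and (1) gives $T_iT_jT_i\preceq F$.

(3) The aisle $\mathcal V={}^\perp(F\cU)$ strictly contains $\cK^{\leq-1}$. It is closed under extensions and under $[1]$. So it contains an object $X\in\cK^{\leq0}$ with $H^0X\ne0$. Choose a simple quotient $S_v$ of $H^0X$. The cone of $X\to S_v$ lies in $\cK^{\leq-1}\subseteq\mathcal V$, and therefore $S_v\in\mathcal V$. Now apply (1) with $F'=1$.
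\end{proof}

Let $\Br^+$ be the monoid of positive braids. By Lemma \ref{order}, $x\preceq y$ whenever $x$ is a left divisor of $y$ in $\Br^+$.

\begin{Lem}\label{divisor}
If $x,y\in\Br^+$ and $x\preceq y$, then $x$ is a left divisor of $y$. Consequently, an element $b\in\Br$ with $b\,\cU=\cU$ is trivial.
\end{Lem}

\begin{proof}
We use induction on the length of $y$. We may assume that $x=\sigma_ix'$ with $x'\in\Br^+$. Then $\sigma_i\preceq y$, so $y\ne1$. Write $y=\sigma_jy'$ with $y'\in\Br^+$.

If $j\ne i$, then $\Delta_{ij}\preceq y$ by Lemma \ref{order}(2), and so $\sigma_j^{-1}\Delta_{ij}\preceq y'$. By induction, the positive braid $\sigma_j^{-1}\Delta_{ij}$ divides $y'$. Hence $\Delta_{ij}$ divides $y$, and so does $\sigma_i$. Thus in all cases $y=\sigma_iy''$ with $y''\in\Br^+$. Since $x'\preceq y''$, the induction hypothesis finishes the proof of the first claim.

For the second, write $b=x^{-1}y$ with $x,y\in\Br^+$. Then $x$ and $y$ divide each other, so $x=y$.
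\end{proof}

\begin{Lem}\label{garside}
We have $\Delta\,\cU=\cU[-1]$.
\end{Lem}

\begin{proof}
The quotient of $K_0(\cK)$ by the action of $\widetilde\tau$ is the root lattice of $Q$. The class of $S_v$ for $v\in V_i$ is the simple root $\alpha_i$, and $T_i$ acts as the simple reflection $s_i$. For $w$ in the Weyl group, let $T_w$ be its positive lift. We prove by induction on the length $\ell(w)$ that $T_w\preceq[-1]$.

Assume this for $w$. Then $\cU[-1]\subseteq T_w\cU\subseteq\cU$, so $T_w\cH$ is a tilt of $\cH$. Hence each of its simple objects $T_wS_v$ lies in $\cH$ or in $\cH[-1]$. For $v\in V_i$, the first case occurs exactly when $w(\alpha_i)$ is positive, that is, when $\ell(ws_i)>\ell(w)$. In that case $\Hom(T_wS_v,\cU[-1])=0$, and Lemma \ref{order}(1) gives $T_wT_i\preceq[-1]$. This completes the induction.

For the longest element, all simple objects lie in $\cH[-1]$. So $\Delta\cH\subseteq\cH[-1]$, and the two hearts are equal.
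\end{proof}

We can now prove the main result of this section.

\begin{Prop}\label{cover}
The map $\Br\rtimes\Aut(\Z Q)\to\DPic(C)$, $b\pi\mapsto b\widetilde\pi$, is an isomorphism. Under it,
$$\nu=\Delta^{-2}\tau^{h-1}.$$
\end{Prop}

\begin{proof}
Let $F\in\DPic(C)$. We reduce $F$ to the identity in two steps.

\medskip
\textit{Step 1: To multiply $F$ by a braid so that it preserves $\cH$.}

The simple objects form finitely many $\widetilde\tau$-orbits, and $\widetilde\tau$ is central. Hence $\cU[-a]\subseteq F\cU\subseteq\cU[a]$ for some $a\geq0$. Replace $F$ by $\Delta^aF$. By Lemma \ref{garside}, we now have $1\preceq F\preceq\Delta^{2a}$. By Lemma \ref{divisor}, every $x\in\Br^+$ with $x\preceq F$ divides $\Delta^{2a}$. Choose such an $x$ of maximal length. Lemma \ref{order}(3), applied to $x^{-1}F$, shows that $x^{-1}F\cU=\cU$.

\medskip
\textit{Step 2: To show that an element $F$ with $F\cU=\cU$ is of the form $\widetilde\pi$.}

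The functor $F$ permutes the simple objects of $\cH$, say $FS_v\cong S_{\pi v}$. The permutation $\pi$ commutes with $\tau$. It preserves arrows, because these are detected by $\Hom(S_u,S_v[1])$. So $\pi\in\Aut(\Z Q)$, and $\widetilde\pi^{-1}F$ fixes all $P_v$. By Lemma \ref{knitting}(3), $F=\widetilde\pi$.

\medskip
This proves surjectivity. If $b\widetilde\pi=1$, then $b\,\cU=\cU$. So $b=1$ by Lemma \ref{divisor}, and then $\pi=1$.

Finally, $\Delta^2[2]$ preserves $\cU$ and acts trivially on the root lattice. By Step 2 it equals $\widetilde\tau^{\,c}$ for some integer $c$. Regard $K_0(\cK)$ as a free $\Z[q^{\pm1}]$-module of rank $n=|Q_0|$, with $q$ acting as $\widetilde\tau$. Each $T_i$ has determinant $-q$, and $\Delta^2$ has even length $nh$. Hence $q^{nh}=q^{nc}$, so $c=h$. Therefore $\nu=\widetilde\tau^{-1}[2]=\Delta^{-2}\widetilde\tau^{\,h-1}$.
\end{proof}

The stable AR-quiver $\sG_C$ is another copy of $\Z Q$.

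\begin{Lem}\label{stable-action}
The homomorphism $\DPic(C)\to\Aut(\sG_C)$ is surjective with kernel $\Br$. It sends $\widetilde\tau$ to the inverse of the AR-translation.
\end{Lem}

\begin{proof}
For $X\in D^b(\mathrm{mod}\,C)$, the cone of $X\to T_iX$ is perfect. So $\Br$ acts trivially on the stable category. The AR-translation is $\nu\Omega^2=\nu[-2]=\widetilde\tau^{-1}$.

Suppose that $\widetilde\pi$ acts trivially. Some positive power of $\pi$ is a power of $\tau$, so $|\pi|=0$. Then $\widetilde\pi$ is an automorphism of $C$ that fixes the simple modules, and $\pi=1$. Thus $\Aut(\Z Q)\to\Aut(\sG_C)$ is injective. It identifies the two subgroups of translations. These have the same finite index, so the map is bijective.
\end{proof}

\section{Proof of the main result}

Let $A=R/\langle\varphi\rangle$ be a standard RFS algebra. Choose representatives $v_1,\dots,v_l$ of the $\varphi$-orbits of objects, and let $\epsilon_1,\dots,\epsilon_l$ be the corresponding idempotents. Then $A$ is $\Z$-graded by
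$$\epsilon_jA_d\,\epsilon_i=R(v_i,\varphi^dv_j).$$
Graded $A$-modules are the same as $R$-modules, and the degree shift $(1)$ corresponds to $\varphi$. Let $\Aut_0(A)$ be the algebraic group of automorphisms that fix each $\epsilon_i$. Its image in $\DPic(A)$ is $\Pic_0(A)$. Let $\mathbb T\subseteq\Aut_0(A)$ be the subgroup of graded automorphisms.

\begin{Lem}\label{torus}
The group $\Aut_0(A)$ is connected and solvable, and $\mathbb T$ is a maximal torus. The grading of $A$ defined by a cocharacter of $\mathbb T$ gives $R(u,v)$ the degree $d_v-d_u$, where the $d_v$ are integers and $d_{\varphi v}-d_v$ is independent of $v$.
\end{Lem}

\begin{proof}
The elements of $\mathbb T$ are the automorphisms of $R$ that fix the objects and commute with $\varphi$. By Lemma \ref{knitting}(2), they are the maps $x\mapsto\lambda_v\lambda_u^{-1}x$ for which $\lambda_{\varphi v}\lambda_v^{-1}$ is constant. So $\mathbb T$ is a torus. A cocharacter assigns integer weights to the arrows of $R$. By the same description, their signed sum along any closed walk is zero. This gives the integers $d_v$. The difference $d_{\varphi v}-d_v$ is constant because the weights are $\varphi$-invariant and $R$ is connected.

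Since $A$ is representation-finite, the sub-bimodules of $\epsilon_jA\epsilon_i$ over $\epsilon_jA\epsilon_j$ and $\epsilon_iA\epsilon_i$ form a chain \cite{Ja,Ku}. Each of them is therefore stable under $\Aut_0(A)$. Nonzero morphisms of $R$ do not decrease heights, so each $\epsilon_iA\epsilon_i$ is non-negatively graded. Hence $\epsilon_jA_{\geq d}\,\epsilon_i$ is a sub-bimodule.

It follows that each $\alpha\in\Aut_0(A)$ can be written as $\sum_{d\geq0}\alpha_d$, where $\alpha_d$ raises degrees by $d$. The map $\alpha\mapsto\alpha_0$ is a retraction onto $\mathbb T$ with unipotent kernel. The automorphisms $\sum_dz^d\alpha_d$, for $z\in k$, connect $\alpha_0$ to $\alpha$.
\end{proof}

Call $X\in K^b(\proj A)$ \emph{rigid} if $\Hom(X,X[1])=0$.

\begin{Lem}\label{rigid}
A rigid complex is fixed up to isomorphism by $\Pic_0(A)$. It is gradable for every $\Z$-grading of $A$ in which the $\epsilon_i$ have degree $0$. In particular, $\Pic_0(A)$ is the subgroup of all elements of $\DPic(A)$ that fix the rigid complexes, and it is normal.
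\end{Lem}

\begin{proof}
Consider the variety of complexes with the same terms as $X$. At a rigid complex, its tangent space consists of chain maps of degree one. These are null-homotopic, so they are tangent to the isomorphism class. Thus rigid isomorphism classes are open (see \cite{HS}). The twists of $X$ by $\Aut_0(A)$ form an irreducible family of rigid complexes. So they are all isomorphic.

Now fix a grading. Consider the algebraic group of pairs $(z,u)$, where $z\in k^\times$ and $u$ is a $k$-linear chain automorphism of $X$ such that $u(xa)=z^{d}u(x)a$ for $x\in X$ and $a\in A_d$. By the first part, it maps onto $k^\times$. So it has a cocharacter whose first component is $z\mapsto z^N$ with $N\geq1$. The weight spaces satisfy $X_wA_d\subseteq X_{w+Nd}$. For each residue class modulo $N$, the sum of the weight spaces in that class is a gradable direct summand of $X$. Hence $X$ is gradable.
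\end{proof}

\begin{Prop}\label{descent}
Let $Z$ be the centralizer of $\varphi$ in $\DPic(R)$. Then
$$\DPic(A)=\Pic_0(A)\rtimes H\quad\text{with}\quad H\cong Z/\langle\varphi\rangle .$$
\end{Prop}

\begin{proof}
Let $\DPic^{\mathrm{gr}}(A)$ be the group of invertible complexes of graded $A$-bimodules, up to graded isomorphism. A complex of graded $A$-bimodules is the same as a complex $Y$ of $R$-bimodules together with an isomorphism of complexes $Y\cong{}^\varphi Y^\varphi$. This gives a homomorphism $\DPic^{\mathrm{gr}}(A)\to Z$.

\medskip
\textit{Step 1: To show that $1\to k^\times\to\DPic^{\mathrm{gr}}(A)\to Z\to1$ is a central extension.}

Suppose that $Y$ is quasi-isomorphic to $R$. Then we may replace $Y$ by its cohomology, and the isomorphism $R\cong{}^\varphi R^\varphi$ is a scalar $z$. The corresponding graded bimodule is $A$ twisted by the automorphism that multiplies $A_d$ by $z^d$. These elements form a central subgroup $k^\times$.

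Let $F\in Z$, and represent it by a minimal right bounded complex $Y$ of projective $R$-bimodules. Then $Y$ and ${}^\varphi Y^\varphi$ are isomorphic in the derived category. By minimality they are isomorphic as complexes. So $F$ comes from a complex of graded $A$-bimodules. The same holds for $F^{-1}$, and the products of the two complexes lie in $k^\times$. Hence both are invertible.

\medskip
\textit{Step 2: To split this extension.}

An element $F\in\DPic^{\mathrm{gr}}(A)$ induces an auto-equivalence $\underline F$ of $\underline{\mathrm{ind}}\,R=k(\Z Q)$, together with an isomorphism $\eta:\underline Fg\to g\underline F$. The group $\Aut(\Z Q)$ acts strictly on $k(\Z Q)$ by permuting arrows. By Lemma \ref{knitting}(1), $\underline F$ is isomorphic to a unique $\rho_F\in\Aut(\Z Q)$, through an isomorphism that is unique up to a scalar. Then $\rho_Fg=g\rho_F$, and $\eta$ becomes an automorphism of this functor. So $\eta$ is a scalar $\chi(F)\in k^\times$, which does not depend on the choices.

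The map $\chi$ is a homomorphism. It is bijective on the central subgroup $k^\times$, and it is trivial on the degree shift $(1)$. Hence
$$\DPic^{\mathrm{gr}}(A)=k^\times\times\ker\chi,\qquad\ker\chi\cong Z,$$
and $(1)\in\ker\chi$ corresponds to $\varphi$. Let $H$ be the image of $\ker\chi$ in $\DPic(A)$.

\medskip
\textit{Step 3: To show that $\DPic(A)=H\cdot\Pic_0(A)$.}

Let $F\in\DPic(A)$, and put $X_i=F(\epsilon_iA)$. By Lemma \ref{rigid}, we can grade each $X_i$. The isomorphism $A\cong\End(\bigoplus_iX_i)$ given by $F$ then defines a second grading of $A$, that is, a cocharacter of $\Aut_0(A)$. Maximal tori are conjugate. So after multiplying $F$ by an element of $\Pic_0(A)$, we may assume that this cocharacter lies in $\mathbb T$. By Lemma \ref{torus}, we can shift the gradings of the $X_i$ so that the second grading is $c$ times the first, for some $c\in\Z$.

The objects $X_i(j)$, $j\in\Z$, have no extensions of nonzero degree between them. A graded complex that is right orthogonal to all their shifts is orthogonal to the shifts of $F(A)$, and hence is zero. So they form a tilting subcategory of $K^b(\proj R)$. This subcategory is connected, because it is derived equivalent to $R$. It has no morphisms from $X_i(j)$ to $X_{i'}(j')$ unless $j'-j\in c\Z$. Therefore $c=\pm1$.

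Consequently $\varphi^jv_i\mapsto X_i(cj)$ is an isomorphism from $R$ onto this subcategory. It is induced by some $F'\in\DPic(R)$. By Lemma \ref{knitting}(3), $F'\varphi=\varphi^cF'$. The same lemma gives $\varphi^{et}=\nu^{st}$, and this element is central of infinite order. So $c=1$ and $F'\in Z$. The element of $H$ that corresponds to $F'$ agrees with $F$ on each $\epsilon_iA$. Hence $F\in H\cdot\Pic_0(A)$.

\medskip
\textit{Step 4: To show that $H\cap\Pic_0(A)=1$ and $H\cong Z/\langle\varphi\rangle$.}

Suppose that $F\in\ker\chi$ maps into $\Pic_0(A)$. Then $FP_v\cong P_{\varphi^{j(v)}v}$ for certain integers $j(v)$. So $F$ induces an automorphism of the quiver of $R$ that covers the identity on the vertices of the quiver of $A$. The latter has no multiple arrows, and $R$ is connected. Hence $j$ is constant. By Lemma \ref{knitting}(3), $F$ maps to $\varphi^j\in Z$, so $F$ is the degree shift $(j)$. Conversely, degree shifts are trivial in $\DPic(A)$.
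\end{proof}

The table in Theorem \ref{main} comes from two known results on braid groups.

\begin{Thm}\label{Bessis}
\begin{enumerate}
\item \textup{(\cite[Theorem 12.4]{Be})} Let $e$ be a regular number for the Weyl group of $Q$. Then $\Delta^2$ has $e$-th roots in $\Br$, and they are all conjugate. The centralizer of such a root is isomorphic to $B(W)$, where $W$ is the centralizer of a regular element of order $e$, acting on its regular eigenspace.
\item \textup{(\cite{Mi})} The subgroup of $\Br$ fixed by a graph automorphism of $Q$ is the Artin group of the subgroup of the Weyl group fixed by that automorphism.
\end{enumerate}
\end{Thm}

The degrees of $W$ in (1) are the degrees of the Weyl group that are divisible by $e$. For $Q=A_n$, every divisor $e>1$ of $n$ is regular, and $W=G(e,1,n/e)$. For $Q=D_{3m}$, the number $3$ is regular, and $W=G(6,2,m)$.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
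(2) By Lemma \ref{rigid}, a standard derived equivalence between standard RFS algebras identifies their subgroups $\Pic_0$. So by Theorem \ref{classification} we may choose $A$ freely within its type. By Proposition \ref{descent}, it remains to identify $\varphi$ in $\Br\rtimes\Aut(\Z Q)$, using \eqref{transport} and Proposition \ref{cover}.

Let $e=1$. Take $R=C$ and $\varphi=\nu^s\zeta^{-1}$. By Lemma \ref{stable-action}, $\varphi$ acts on $\sG_C$ as $\tau^{-s(h-1)}$ times an automorphism of order $t$. So $A=C/\langle\varphi\rangle$ has type $(Q,s,t)$. Moreover,
$$\varphi^{-1}=\Delta^{2s}\tau^{-r}\zeta=\gamma .$$
The quiver of $A$ is bipartite, and the cube of its radical is zero. So each element of $\Aut_0(A)$ multiplies the arrows by scalars, and $\Aut_0(A)=\mathbb T$. Modulo inner automorphisms, only the constant $\lambda_{\varphi v}\lambda_v^{-1}$ remains. Thus $\Pic_0(A)$ is the central subgroup $k^\times$ of Step 1 above, and $\DPic(A)\cong k^\times\times\cG$.

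Let $e>1$, so that $t=1$. The automorphisms $\varphi$ and $\nu$ of $R$ act on $\widetilde\Gamma$ as $\tau^{-s(h-1)/e}$ and $\tau^{-(h-1)}$. Since $s$ and $e$ are coprime, $R$ has an automorphism $\psi$ that acts as $\tau^{-(h-1)/e}$. By Lemma \ref{knitting}(3), $\psi^e=\nu$ and $\psi^s=\varphi$. By Lemma \ref{stable-action}, $\psi=\beta^{-1}\tau^{(h-1)/e}$ for some $\beta\in\Br$. The equation $\psi^e=\Delta^{-2}\tau^{h-1}$ gives $\beta^e=\Delta^2$. Hence again
$$\varphi^{-1}=\beta^s\tau^{-r}=\gamma .$$

(1) For standard algebras this follows from (2). For nonstandard algebras it follows from Proposition \ref{nonstandard} and Theorem \ref{classification}.

(3) Conjugation preserves $|g|$, so the normalizer of $\langle g\rangle$ in $\Aut(\Z Q)$ is the centralizer $C(g)$. As $\Z Q$ is the universal cover of $\sG_A$, we have $\Aut(\sG_A)=C(g)/\langle g\rangle$.

The projection $C(\gamma)\to C(g)$ is surjective. Indeed, if $e=1$, then every $\pi\in C(g)$ commutes with $\gamma$. If $e>1$, then $g$ is central and $\pi\beta\pi^{-1}$ is an $e$-th root of $\Delta^2$. By Theorem \ref{Bessis}(1), $b\pi$ commutes with $\beta$ for some $b\in\Br$.

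Since $\langle\gamma\rangle$ maps isomorphically onto $\langle g\rangle$, the kernel of $\cG\to\Aut(\sG_A)$ is $\Br\cap\,C(\gamma)$. If $e=1$, this is the subgroup of $\Br$ fixed by $\zeta$. If $e>1$, it is the centralizer of $\beta^s$ in $\Br$. This equals the centralizer of $\beta$, because $\beta^e$ is central and $s$ is prime to $e$. Theorem \ref{Bessis} now gives the table.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{lifts}}]
We have $\underline{\mathrm{ind}}\,A\simeq k(\Z Q)/\langle g\rangle=k(\sG_A)$. By the definition of $\chi$, an element $F\in\ker\chi$ acts on this category by permuting arrows according to $\rho_F$. By Lemma \ref{stable-action}, the subgroup of $H$ that acts trivially on $\sG_A$ is $\Br\cap\,C(\gamma)\cong B(W)$. So this subgroup lies in $K$, and every other element of $H$ moves some indecomposable module. The connected group $\Aut_0(A)$ fixes each of the finitely many isomorphism classes of indecomposable modules. Therefore an element of $\Pic_0(A)\rtimes H$ lies in $K$ exactly when its two components lie in $K\cap\Pic_0(A)$ and $B(W)$.
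\end{proof}

\appendix
\section{}

A nonstandard algebra has no covering of the kind used above. In this appendix we compare it with its standard form. Let $\mathrm{char}\,k=2$ and $m\geq2$. Consider the quiver with vertices $1,\dots,m$, arrows $a_i:i\to i+1$ (indices modulo $m$), and a loop $b$ at $1$. We write paths from right to left. Let $\mathbb A$ be the $k[z]$-algebra given by this quiver and the relations
$$a_m\cdots a_1=b^2,\qquad a_1a_m=z\,a_1ba_m,\qquad a_i\cdots a_1\,b\,a_m\cdots a_i=0\quad(1\leq i\leq m).$$
Then $A=\mathbb A/(z)$ and $\Lambda=\mathbb A/(z-1)$ are the standard and the nonstandard representative of type $(D_{3m},1/3,1)$; see \cite[Appendix 2]{As3} and \cite[Section 2]{LL}. Both are symmetric, and they have the same dimension.

Grade $\mathbb A$ by $\deg a_i=2$, $\deg b=m$ and $\deg z=-m$. The relations give $a_1b^2=0$ and $b^4=0$, and they show that finitely many paths span $\mathbb A$ over $k[z]$. Its fibres at $0$ and $1$ have the same dimension, so $\mathbb A$ is a graded free $k[z]$-module. The socle of $A$ lies in degree $3m$.

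\begin{Prop}\label{nonstandard}
Let $\Lambda'$ be derived equivalent to $\Lambda$. Then $\Pic_0(\Lambda')$ is normal in $\DPic(\Lambda')$, and
$$\DPic(\Lambda')/\Pic_0(\Lambda')\cong\DPic(A)/\Pic_0(A).$$
\end{Prop}

Tilting complexes are assumed to be basic. Write $T\geq U$ if $\Hom(T,U[j])=0$ for all $j>0$. For $T=\bigoplus_iT_i$ and a set $I$ of indices, the left mutation $\mu_IT$ is defined as follows \cite{AI}. Each $T_i$ with $i\in I$ is replaced by the cone of its minimal left $\add(\bigoplus_{j\notin I}T_j)$-approximation. Right mutation is dual. We use three facts about representation-finite symmetric algebras.

\begin{itemize}
\item[(T1)] Mutations of tilting complexes are tilting complexes. If $T\geq U$, then the interval $[U,T]$ is finite, and $U$ is obtained from $T$ by a sequence of left mutations $\mu_i$ at single indices. In particular, any two tilting complexes are connected by mutations \cite{Ai}.
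\item[(T2)] If $T\geq U$, then $\mu_IT\geq U$ if and only if $\mu_iT\geq U$ for all $i\in I$. Indeed, we may assume that $T$ is the algebra itself. Then $\mu_IT\geq U$ says that every map $T_i\to H^0U$ with $i\in I$ factors through the approximation. This means that the top of $H^0U$ has no simple summand indexed by $I$.
\item[(T3)] For $i\ne j$, there is an irreducible map $T_i\to T_j$ in $\add T$ if and only if $T_j$ occurs in the approximation that defines $\mu_iT$. This is immediate from minimality.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{nonstandard}]
By (T1), an auto-equivalence that fixes the indecomposable projective modules fixes all summands of all tilting complexes. So $\Pic_0$ is normal and is preserved by standard derived equivalences. We may therefore assume that $\Lambda'=\Lambda$.

\medskip
\textit{Step 1: To transfer summands of tilting complexes from $A$ to $\Lambda$.}

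Let $X$ be an indecomposable summand of a tilting complex over $A$. Grade it by Lemma \ref{rigid}. The grading is unique up to shift, because $X$ is indecomposable. Since $\Hom(X,X[2])=0$, the differential of $X$ lifts homogeneously modulo each power of $z$, as in \cite{Ric2}. The process stops because $A$ is concentrated in finitely many degrees. We obtain a bounded complex $\widetilde X$ of graded projective $\mathbb A$-modules with $\widetilde X/z\widetilde X=X$.

For two such lifts, the complex $\Hom^\bullet(\widetilde X,\widetilde Y)$ consists of finitely generated graded free $k[z]$-modules. Suppose that $\Hom(X,Y[1])=0$. Then $\Hom(\widetilde X,\widetilde Y[1])=0$ by the graded Nakayama lemma, so every map $X\to Y$ lifts. In particular, $\widetilde X$ is unique up to shift and isomorphism. Put
$$\Theta X=\widetilde X/(z-1)\widetilde X\in K^b(\proj\Lambda),$$
and extend $\Theta$ additively. If $X$ and $Y$ are summands of one tilting complex, the same argument shows that $\Hom^\bullet(\widetilde X,\widetilde Y)$ has cohomology only in degree $0$. Moreover, $\Hom(\widetilde X,\widetilde Y)$ is then free over $k[z]$, with fibres $\Hom(X,Y)$ and $\Hom(\Theta X,\Theta Y)$.

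We check that $\Theta X$ is indecomposable. The ring $\End(X)$ is a local corner of an RFS algebra. So it is $k[x]/(x^d)$, with $x$ homogeneous of some degree $\delta$. The symmetrizing form of $A$ pairs degree $0$ with degree $3m$ in $\End(X)$. Hence $(d-1)\delta=3m$, and $\delta>0$. A homogeneous lift $\widetilde x$ of $x$ gives a basis $1,\widetilde x,\dots,\widetilde x^{d-1}$ of $\End(\widetilde X)$. As $k[z]$ has no elements of positive degree, $\widetilde x^d=0$. Thus $\End(\Theta X)\cong k[x]/(x^d)$ is local.

\medskip
\textit{Step 2: To show that $\Theta$ preserves tilting complexes and commutes with mutation.}

We have $\Theta A=\Lambda$. Suppose that $T$ and $\Theta T$ are tilting complexes. Choose the approximations that define $\mu_IT$ to be homogeneous, and lift them to $\mathbb A$. By Step 1 and the graded Nakayama lemma, the lifts are approximations, and so are their specializations at $z=1$. The cones of these specializations are the images under $\Theta$ of the new summands of $\mu_IT$. They are indecomposable, so the specialized approximations are minimal. Hence $\Theta\mu_IT=\mu_I\Theta T$, summand by summand. Right mutations are treated in the same way.

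By (T1), $\Theta$ is an order-preserving surjection from the tilting complexes over $A$ to those over $\Lambda$.

\medskip
\textit{Step 3: To show that $\Theta$ is injective.}

We claim that if $T\geq U$ and $\Theta\mu_iT\geq\Theta U$, then $\mu_iT\geq U$. We use induction on the cardinality of $[U,T]$. Since $\mu_i\Theta T<\Theta T$, we have $T\ne U$. So $\mu_jT\geq U$ for some $j$, and we may assume that $j\ne i$.

Put $M=\mu_{\{i,j\}}T$. By (T2) over $\Lambda$, we have $\Theta M\geq\Theta U$. By (T1), there is a sequence of left mutations at single indices from $\mu_jT$ to $M$. Each of its terms $V$ satisfies $\Theta V\geq\Theta M\geq\Theta U$. Applying the induction hypothesis at each mutation gives $M\geq U$. Hence $\mu_iT\geq M\geq U$, which proves the claim.

Now let $\Theta U=\Theta U'$. Choose a shift $T$ of $A$ with $T\geq U$ and $T\geq U'$. Apply the claim along a sequence of left mutations from $T$ to $U'$. This gives $U'\geq U$. By symmetry, $U=U'$.

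\medskip
\textit{Step 4: To compare the groups.}

By \cite{Ric1}, the elements of $\DPic(A)/\Pic_0(A)$ correspond bijectively to the tilting complexes $T=T_1\oplus\dots\oplus T_m$, with numbered summands, for which there is an isomorphism $A\cong\End(T)$ respecting the numbering. The same holds for $\Lambda$. We show that $T$ has this property if and only if $\Theta T$ has it.

By Step 1, $\End(T)$ and $\End(\Theta T)$ have the same Cartan matrix. By Step 2 and (T3), their quivers agree after loops are deleted. By Theorem \ref{classification}, both have type $(D_{3m},1/3,1)$, and the first is standard while the second is not.

The standard algebras of this type are parametrized by Brauer trees with $m$ edges and a chosen leaf, and so are the nonstandard ones \cite{Rie2,Wa}; see \cite[Section 3]{Sk}. After loops are deleted, the quiver has one oriented cycle for each vertex of the tree that is not a leaf. It is a single cycle exactly when the tree is a star, and then the algebra is $A$, respectively $\Lambda$. In that case the numbering is determined by the cycle and by the unique diagonal Cartan number equal to $4$. This proves the assertion.

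We obtain a bijection $F\mapsto F'$ between the two quotient groups, characterized by $F'\Theta A=\Theta FA$ with numbered summands. Both $F'\Theta$ and $\Theta F$ commute with mutation. By (T1), they agree on all tilting complexes with numbered summands. Thus $F'=\Theta F\Theta^{-1}$, and the bijection is a group isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ai} T. Aihara, Tilting-connected symmetric algebras. Algebr. Represent. Theory 16 (2013), 873--894.

\bibitem{AI} T. Aihara and O. Iyama, Silting mutation in triangulated categories. J. London Math. Soc. 85 (2012), 633--668.

\bibitem{AM} T. Aihara and Y. Mizuno, Classifying tilting complexes over preprojective algebras of Dynkin type. Algebra Number Theory 11 (2017), 1287--1315.

\bibitem{As1} H. Asashiba, A covering technique for derived equivalence. J. Algebra 191 (1997), 382--415.

\bibitem{As2} H. Asashiba, The derived equivalence classification of representation-finite selfinjective algebras. J. Algebra 214 (1999), 182--221.

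\bibitem{As3} H. Asashiba, On a lift of an individual stable equivalence to a standard derived equivalence for representation-finite self-injective algebras. Algebr. Represent. Theory 6 (2003), 427--447.

\bibitem{Be} D. Bessis, Finite complex reflection arrangements are $K(\pi,1)$. Ann. of Math. 181 (2015), 809--904.

\bibitem{BG} K. Bongartz and P. Gabriel, Covering spaces in representation-theory. Invent. Math. 65 (1982), 331--378.

\bibitem{BT} C. Brav and H. Thomas, Braid groups and Kleinian singularities. Math. Ann. 351 (2011), 1005--1017.

\bibitem{BLR} O. Bretscher, C. L\"aser and C. Riedtmann, Selfinjective and simply connected algebras. Manuscripta Math. 36 (1981), 253--307.

\bibitem{Du} A. Dugas, Tilting mutation of weakly symmetric algebras and stable equivalence. Algebr. Represent. Theory 17 (2014), 863--884.

\bibitem{Ei} F. Eisele, Bijections of silting complexes and derived Picard groups. J. London Math. Soc. 106 (2022), 1008--1060.

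\bibitem{HW} W. Hara and M. Wemyss, Spherical and semibrick classifications. Preprint, 2022.

\bibitem{HK} R. S. Huerfano and M. Khovanov, A category for the adjoint representation. J. Algebra 246 (2001), 514--542.

\bibitem{HuW} D. Hughes and J. Waschb\"usch, Trivial extensions of tilted algebras. Proc. London Math. Soc. 46 (1983), 347--364.

\bibitem{HS} B. Huisgen-Zimmermann and M. Saor\'in, Geometry of chain complexes and outer automorphisms under derived equivalence. Trans. Amer. Math. Soc. 353 (2001), 4757--4777.

\bibitem{Ja} J. P. Jans, On the indecomposable representations of algebras. Ann. of Math. 66 (1957), 418--429.

\bibitem{Ke} B. Keller, Deriving DG categories. Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.

\bibitem{Ku} H. Kupisch, Symmetrische Algebren mit endlich vielen unzerlegbaren Darstellungen I. J. Reine Angew. Math. 219 (1965), 1--25.

\bibitem{LL} N. Li and Y. Liu, The liftability question for stable equivalences between representation-finite self-injective algebras. arXiv preprint, 2021.

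\bibitem{Mi} J. Michel, A note on words in braid monoids. J. Algebra 215 (1999), 366--377.

\bibitem{MY} Y. Mizuno and D. Yang, Derived preprojective algebras and spherical twist functors. Preprint.

\bibitem{No} A. Nordskova, Derived Picard groups of symmetric representation-finite algebras of type $D$. Preprint.

\bibitem{NV} A. Nordskova and Y. Volkov, Faithful actions of braid groups by twists along ADE-configurations of spherical objects. Preprint, 2019.

\bibitem{Ric1} J. Rickard, Derived equivalences as derived functors. J. London Math. Soc. 43 (1991), 37--48.

\bibitem{Ric2} J. Rickard, Lifting theorems for tilting complexes. J. Algebra 142 (1991), 383--393.

\bibitem{RR} J. Rickard and R. Rouquier, Stable categories and reconstruction. J. Algebra 475 (2017), 287--307.

\bibitem{Rie1} C. Riedtmann, Algebren, Darstellungsk\"ocher, \"Uberlagerungen und zur\"uck. Comment. Math. Helv. 55 (1980), 199--224.

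\bibitem{Rie2} C. Riedtmann, Representation-finite selfinjective algebras of class $D_n$. Compositio Math. 49 (1983), 231--282.

\bibitem{Ro} R. Rouquier, Automorphismes, graduations et cat\'egories triangul\'ees. J. Inst. Math. Jussieu 10 (2011), 713--751.\bibitem{RZ} R. Rouquier and A. Zimmermann, Picard groups for derived module categories. Proc. London Math. Soc. 87 (2003), 197--225.

\bibitem{ST} P. Seidel and R. Thomas, Braid group actions on derived categories of coherent sheaves. Duke Math. J. 108 (2001), 37--108.

\bibitem{Sk} A. Skowro\'nski, Selfinjective algebras: finite and tame type. Contemp. Math. 406 (2006), 169--238.

\bibitem{VZ} Y. Volkov and A. Zvonareva, Derived Picard groups of selfinjective Nakayama algebras. Manuscripta Math. 152 (2017), 199--222.

\bibitem{VZ2} Y. Volkov and A. Zvonareva, On standard derived equivalences of orbit categories. Preprint.

\bibitem{Wa} J. Waschb\"usch, Symmetrische Algebren vom endlichen Modultyp. J. Reine Angew. Math. 321 (1981), 78--98.

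\bibitem{Zv} A. Zvonareva, Mutations and the derived Picard group of the Brauer star algebra. J. Algebra 443 (2015), 270--299.

\end{thebibliography}

\end{document}
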